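\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{pf}{\par\noindent{\it Proof:~}}{\hfill$\square$\par\medskip}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Classical complexity of a quantum system with time-delayed coherent feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper addresses the classical simulation of a driven finite-dimensional quantum system whose radiation returns to it after a delay. The density matrix is augmented with Legendre moments of the field correlations, and the augmented state is shown to obey a recurrence with a short memory. For commensurate delays and any fixed coupling strength, the state after $T$ round trips is computed with accuracy $\eps$ in time $T\exp(O(\sqrt{\log(T/\eps)}))$. The factor $T$ disappears for time-invariant systems. For time-dependent couplings, the exponent is optimal up to a constant under the Exponential Time Hypothesis. For general delays, we obtain a polynomial-time algorithm and a theorem on exponential relaxation.
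\end{abstract}

\section{Introduction}

This paper determines how the cost of simulating time-delayed coherent quantum feedback depends on the required accuracy. The basic instance is a driven atom in front of a distant mirror. The delay line holds a continuum of modes and an unbounded number of photons, entangled with the atom, so no Markovian master equation is available for the atom alone.

An exact solution was found in \cite{Grimsmo} and extended in \cite{Whalen}. It uses one copy of the system per round trip, and its cost is exponential in the number $T$ of round trips. Longer times are reached with matrix product states \cite{PichlerZoller}, discretized waveguides \cite{Regidor}, auxiliary oscillators \cite{Zhang} or hierarchical equations \cite{Fuchs}. In \cite{Vodenkova}, the chain of copies is compressed and an area law is reported for its propagator. These methods work well in practice but, as far as we know, none has a proved polynomial bound on the cost of reaching a prescribed error.

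On the rigorous side, discrete-mode approximations converge \cite{TMC} and give a polynomial-time \emph{quantum} algorithm for a class of memory kernels that includes delays \cite{Trivedi}. A quasi-polynomial classical algorithm for smooth bosonic baths appears in \cite{Impurity}. For the unitary evolution of a spin chain over a fixed time, matrix product approximations whose size is roughly the exponential of the square root of a logarithm are constructed in \cite{KAA}. That result does not settle the feedback problem, because the contraction that turns the propagator of the chain of copies into the physical state has a norm exponential in $T$.

Here we prove the bound $T\exp(O(\sqrt{\log(T/\eps)}))$ for commensurate delays, together with a matching conditional lower bound on the exponent. No weak coupling, mixing or bound on the photon number is assumed. To our knowledge, even a polynomial bound is new for the driven atom in front of a mirror.

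Several tools are borrowed. Auxiliary density operators go back to \cite{TanimuraKubo} and are adapted to delays in \cite{Fuchs}. Augmenting a finite-dimensional state with Legendre projections of a transported variable, and using Bessel's inequality on them, is a technique from the stability analysis of delay and wave equations \cite{SG,BSGB}. We also use hyperbolic crosses \cite{DTU}, transfer tensors \cite{CerrilloCao,PollockModi} and the chain of copies of \cite{Grimsmo,Whalen}. The new estimate is Theorem~\ref{th:compress}: one round trip maps every augmented state within a distance $D^{-c}$ of a fixed space of dimension $D$, up to a constant and over all photon numbers at once. This forces the transfer tensors of the augmented state to decay at a rate that we can prescribe.

Section~II defines the model. Section~III introduces the augmented state and proves the approximation theorem. Section~IV derives the fast algorithm, and Section~V proves its optimality. Examples and open questions close the paper.

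\textbf{Notations:} $\mathbb M_d$ is the space of complex $d\times d$ matrices, with matrix units $e_{ij}$, operator norm $\|\cdot\|$ and trace norm $\|\cdot\|_1$. For a linear map $\cS$ on $\mathbb M_d$, we set
\[
|\cS|=\inf\Big\{\sum_i\|U_i\|\,\|V_i\|\;:\;\cS X=\sum_iU_iXV_i\ \text{ for all }X\Big\}.
\]
This norm is submultiplicative, and it bounds the norm of $\cS\otimes\mathrm{id}$ induced by $\|\cdot\|_1$. The length of a word $w$ is $|w|$, and $\emptyset$ is the empty word. We write $\Delta_k=\{0<s_1<\dots<s_k<1\}$. A box is a product of intervals, and window $n$ is the time interval $(n-1,n)$.

\section{Problem Statement}

A system $\mathbb C^d$, $d\ge2$, touches one-way bosonic channels at $J$ contacts. Contact $\nu$ has a channel $c_\nu$, an offset $\theta_\nu$ and a coupling matrix $L_\nu(t)$. The formal Hamiltonian is the standard one \cite{Vodenkova}:
\begin{equation}\label{eq:model}
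H(t)+\mathrm i\sum_{\nu=1}^J\Big(L_\nu(t)\,b_{c_\nu}^\dagger(t-\theta_\nu)-L_\nu(t)^\dagger\,b_{c_\nu}(t-\theta_\nu)\Big),
\end{equation}
where $H(t)$ is Hermitian and $[b_c(t),b^\dagger_{c'}(t')]=\delta_{cc'}\delta(t-t')$. The unit of time is chosen so that $\theta_\nu\in[0,1]$. Contacts on one channel have distinct offsets, and some channel has at least two contacts. A channel with a single contact is a Markovian loss. Initially, the system is in a state $\rho_0$ and the field is in the vacuum.

The coefficients are piecewise continuous on $\mathbb R$, and $\lambda$ is an integer such that
\[
\lambda\ \ge\ 1+\sup_t\|H(t)\|+\sum_\nu\sup_t\|L_\nu(t)\|^2 .
\]

System \eqref{eq:model} is understood as the limit of a time-bin model, as in \cite{PichlerZoller}. Given a step $h>0$, each channel $c$ is a sequence of qubits $(c,i)$, $i\in\mathbb Z$, prepared in $\ket0$. Step $i$ applies $e^{-\mathrm ihH(ih)}$ and then, for each $\nu$, the collision
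\[
\exp\Big(\sqrt h\,\big(L_\nu(ih)\otimes\ket1\bra0-L_\nu(ih)^\dagger\otimes\ket0\bra1\big)\Big)
\]
between the system and the qubit $(c_\nu,\,i-\lfloor\theta_\nu/h\rfloor)$. The state $\rho(t)$ is the limit, as $h\to0$, of the reduced state of the system after $\lfloor t/h\rfloor$ steps.

\subsection{Existence and expansion of the reduced state}

Define
\[
\cL(t)X=-\mathrm i[H,X]+\sum_\nu\Big(L_\nu XL_\nu^\dagger-\tfrac12L_\nu^\dagger L_\nu X-\tfrac12XL_\nu^\dagger L_\nu\Big).
\]
For each pair of contacts $\nu,\nu'$ on one channel with $\delta=\theta_{\nu'}-\theta_\nu>0$, and each $i,j\le d$, we introduce two \emph{letters} $\alpha,\bar\alpha$. Both have the delay $\delta_\alpha=\delta_{\bar\alpha}=\delta$, and their emission and absorption maps are
\begin{align*}
\cE_\alpha X&=\lambda e_{ij}X,&\cA_\alpha(t)X&=\lambda^{-1}L_\nu(t-\delta)_{ij}\,[X,L_{\nu'}(t)^\dagger],\\
\cE_{\bar\alpha}X&=\lambda Xe_{ji},&\cA_{\bar\alpha}(t)X&=\lambda^{-1}\overline{L_\nu(t-\delta)_{ij}}\,[L_{\nu'}(t),X].
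\end{align*}
From now on, $\alpha$ denotes a letter of either kind. Let $A\le d^2J^2$ be the number of letters, and set
\[
\Lambda=(A+1)\lambda,\qquad B=e^{2\Lambda}.
\]
The maps $\cE_\alpha$ do not depend on time, and
\begin{equation}\label{eq:norms}
|\cL(t)|\le2\lambda,\qquad|\cE_\alpha|\le\lambda,\qquad|\cA_\alpha(t)|\le1 .
\end{equation}

A \emph{diagram} on $(a,b)$ consists of $i\ge0$ vertices and $j\ge0$ arcs. A vertex places $\cL(t)$ at a time $t\in(a,b)$. An arc has a letter $\alpha$; it places $\cE_\alpha$ at a time $t$ and $\cA_\alpha(t+\delta_\alpha)$ at time $t+\delta_\alpha$, both in $(a,b)$. The symbol $\int d\omega$ stands for the sum over $i$, $j$ and the letters, and the integral over the $i+j$ times, with weight $1/(i!\,j!)$.

Given a list $I$ of maps $\cS_1,\dots,\cS_m$ placed at distinct times in $(a,b)$, let
\begin{equation}\label{eq:series}
\cG_{b,a}[I]=\int d\omega\ \mathcal T[\omega,I],
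\end{equation}
where $\mathcal T$ composes all the maps in time order, the latest on the left. By \eqref{eq:norms}, the series converges absolutely. The following statement is the usual Wick expansion, with a bound that does not depend on $b-a$.

\begin{proposition}\label{prop:wick}
The limit $\rho(t)$ exists and equals $\cG_{t,0}[\,]\rho_0$. Moreover, for all $a<b$,
\begin{equation}\label{eq:contract}
\|\cG_{b,a}[I]X\|_1\le\|X\|_1\prod_{l=1}^m|\cS_l| .
\end{equation}
\end{proposition}

\begin{pf}
Run the time-bin model on $(a,b)$, starting from $X$ and vacuum qubits. Apply each $\cS_l\otimes\mathrm{id}$ at the start of the step containing its time. All other operations are unitary, so the reduced result satisfies the bound in \eqref{eq:contract} for every $h$. It remains to identify its limit.

Each qubit takes part in at most $J$ collisions. Tracing it out leaves a tensor with one slot, a map on $\mathbb M_d$, per collision. Expand this tensor in $\sqrt h$. Odd orders leave the qubit off-diagonal and vanish. The second order in a single collision is $h$ times the corresponding term of $\cL$. The first order in collision $\nu$ sends $X\otimes\ket0\bra0$ to
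\[
\sqrt h\,\big(L_\nu X\otimes\ket1\bra0+XL_\nu^\dagger\otimes\ket0\bra1\big).
\]
The first order in a later collision $\nu'$, followed by the trace, sends $Y\otimes\ket1\bra0$ to $\sqrt h[Y,L_{\nu'}^\dagger]$ and $Y\otimes\ket0\bra1$ to $\sqrt h[L_{\nu'},Y]$. Expanding $L_\nu$ in matrix units gives the arcs.

The tensor is therefore the identity, plus $h$ times a sum of vertices and arcs, plus a remainder $O(h^2)$ in the projective tensor norm built on $|\cdot|$. The Hamiltonian steps have the same form. There are $O(1/h)$ factors, each of norm $1+O(h)$, so deleting the remainders changes the result by $O(h)$. After multiplying out, the terms with $r$ nontrivial factors form a Riemann sum for the diagrams with $i+j=r$. They are bounded by $C^r/r!$ uniformly in $h$, and dominated convergence gives \eqref{eq:series}.
\end{pf}

\subsection{The simulation problem}

The input consists of an integer $T\ge1$, an accuracy $\eps\in(0,1/2]$, the bound $\lambda$ and the data of \eqref{eq:model}. For algorithmic statements, $H$ and $L_\nu$ are piecewise polynomial. Offsets, breakpoints, and the real and imaginary parts of all coefficients and of $\rho_0$ are rational. We denote by $S$ a bound on the number of bits describing $\rho_0$, the offsets, and the coefficients on any one window, with polynomials written densely.

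The output is a matrix $\hat\rho$ with $\|\hat\rho-\rho(T)\|_1\le\eps$. Algorithms are deterministic, and time means bit operations. The delays are \emph{commensurate with denominator $p$} if $p\delta_\alpha\in\mathbb Z$ for all $\alpha$.

\begin{remark}
A non-integer rational final time is covered by setting all coefficients to zero after it.
\end{remark}

\section{A First Analysis Based on an Augmented State}

In this section the offsets are arbitrary. We first close the dynamics on a space of correlation functions, and then reduce that space to finite dimension.

\subsection{Augmented state}

Let $\X$ be the Banach space of families $f=(f_w)$, indexed by words in the letters, with $f_w\in L^1(\Delta_{|w|};\mathbb M_d)$, $f_\emptyset\in\mathbb M_d$ and
\[
\|f\|=\sum_w2^{|w|}\int_{\Delta_{|w|}}\|f_w(s)\|_1\,ds<\infty .
\]
The component $f_w$ records emissions made during the last window. For a word $v$, let $\Delta^v$ be the set of $u\in\Delta_{|v|}$ such that $u_l+\delta_{v_l}>1$ for all $l$. For integers $a<b$, define
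\begin{equation}\label{eq:Phi}
(\Phi_{b,a}f)_w(s)=\sum_v\int_{\Delta^v}\cG_{b,a}[I]\,f_v(u)\,du ,
\end{equation}
where $I$ places each $\cA_{v_l}$ at time $a-1+u_l+\delta_{v_l}$ and each $\cE_{w_l}$ at time $b-1+s_l$. We set $\Phi_{a,a}=\mathrm{id}$ and $\Phi_n=\Phi_{n,n-1}$. Let $f^0$ be the family whose only nonzero component is $f^0_\emptyset=\rho_0$.

\begin{proposition}\label{prop:Phi}
For $a<b$, each component of $\Phi_{b,a}f$ is a bounded function, and
\[
\|\Phi_{b,a}\|\le B,\qquad\Phi_{b,a}=\Phi_b\cdots\Phi_{a+1},\qquad\rho(n)=(\Phi_{n,0}f^0)_\emptyset .
\]
\end{proposition}

\begin{pf}
By \eqref{eq:norms} and \eqref{eq:contract}, $\|(\Phi_{b,a}f)_w(s)\|_1\le\lambda^{|w|}\|f\|$. Hence $\|\Phi_{b,a}\|\le\sum_k(2A\lambda)^k/k!\le B$.

Let $c$ be an integer with $a<c<b$. A diagram on $(a,b)$ splits into a diagram on $(a,c)$, a diagram on $(c,b)$, and the arcs that cross $c$. These arcs start in $(c-1,c)$ and end in $(c,c+1)$. Listed by starting time, they are described by a word $v'$ and a point of $\Delta^{v'}$. The absorptions in $I$ precede $c$ and its emissions follow $c$. Fubini's theorem now gives $\Phi_{b,a}=\Phi_{b,c}\Phi_{c,a}$. The last identity follows from Proposition~\ref{prop:wick}.
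\end{pf}

\subsection{Legendre projection and approximation}

Fix integers $K\ge24\Lambda$ and $N\ge2$. The grid of step $1/K$ cuts $\Delta_k$ into $\binom{K+k-1}{k}$ \emph{pieces}, each the intersection of $\Delta_k$ with a cube. For $\mathbf n\in\{0,1,\dots\}^k$, let
\[
\mu(\mathbf n)=\prod_{l=1}^k(2n_l+2).
\]
Let $\Y\subset\X$ consist of the families that are, on each piece, combinations of the monomials $s^{\mathbf n}$ with $\mu(\mathbf n)\le N$, with coefficients in $\mathbb M_d$. The component $f_\emptyset$ is unrestricted, and only words of length at most $\log_2N$ occur. The index set is downward closed, so the monomials may be replaced by products of the Legendre polynomials of each cube.

Let $\Pi$ be the projection onto $\Y$ that acts on each word, piece and matrix entry as the $L^2$-orthogonal projection. It is defined on families with bounded components and leaves $f_\emptyset$ unchanged. Set
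\[
R_n=(\mathrm{id}-\Pi)\Phi_n,\qquad D=\dim\Y .
\]

\begin{theo}\label{th:compress}
For arbitrary offsets and every $n$,
\begin{equation}\label{eq:compress}
D\le d^2\,2^K N^{\log_2(4A)},\qquad\|R_n\|\le e^{28\Lambda}N^{-1/4}.
\end{equation}
\end{theo}

Two consequences are stated here. The proof of the first one uses Section~IV and is given in the appendix.

\begin{corollary}\label{cor:poly}
For fixed $d$, $J$ and $\lambda$, the simulation problem is solved in time $\poly(S,T/\eps)$, with no restriction on the denominators of the offsets.
\end{corollary}

\begin{corollary}\label{cor:relax}
Let the coefficients be constant or $1$-periodic, and the offsets arbitrary real numbers. Then there are $c>0$, finitely many unimodular numbers $z_j$ and matrices $X_j$ such that $\rho(n)=\sum_jz_j^nX_j+O(e^{-cn})$.
\end{corollary}

\begin{pf}
Here $\Phi_n=\Phi$ for all $n$. By Theorem~\ref{th:compress}, $\Phi$ is a norm limit of bounded finite-rank operators, so it is compact. By Proposition~\ref{prop:Phi}, its powers are bounded. Its spectrum therefore consists of finitely many semisimple eigenvalues on the unit circle and a part contained in a smaller disc.
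\end{pf}

\subsection{Proof of Theorem \ref{th:compress}}

\subsubsection{Preliminaries}
Let $\psi_0,\psi_1,\dots$ be the orthonormal Legendre polynomials on $[0,1]$.

\begin{lemma}\label{lem:interval}
If $c_n$ is the integral of $\psi_n$ over a fixed subinterval of $[0,1]$, then $\sum_n\sqrt{2n+2}\;c_n^2\le9$.
\end{lemma}

\begin{pf}
Since $(x(1-x)\psi_n')'=-n(n+1)\psi_n$, the functions $\psi_n'/\sqrt{n(n+1)}$, $n\ge1$, are orthonormal for the weight $x(1-x)$. For a Lipschitz function $g$, Bessel's inequality applied to $g'$ gives
\[
\sum_nn(n+1)\langle g,\psi_n\rangle^2\le\tfrac14\|g'\|_{L^2}^2 .
\]
Let $m\ge1$, and replace a unit step function by the centered linear ramp $g$ of width $1/m$. The $L^2$ error is at most $(12m)^{-1/2}$, and $\|g'\|^2_{L^2}\le m$. The part of the step in degrees $n\ge m$ thus has norm at most $(12^{-1/2}+1/2)m^{-1/2}$. The indicator of an interval is a difference of two steps, so $\sum_{n\ge m}c_n^2\le3/m$. Hence
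\[
\sum_n\sqrt{n+1}\,c_n^2\le1+\sum_{m\ge1}\big(\sqrt{m+1}-\sqrt m\big)\frac3m\le1+\tfrac32\zeta(\tfrac32)<5,
\]
and $5\sqrt2<9$.
\end{pf}

\subsubsection{Approximation of a box}
Let $\chi$ be the indicator of a box in $[0,1]^k$. Its restriction to a cube of the grid is a product of indicators of intervals. Expand it in the Legendre basis of that cube. By Lemma~\ref{lem:interval} and scaling, the squared coefficients weighted by $\mu(\mathbf n)^{1/2}$ have sum at most $9^kK^{-k}$. Discarding those with $\mu(\mathbf n)>N$ therefore leaves an $L^2$ error of at most $3^kK^{-k/2}N^{-1/4}$.

The error of the orthogonal projection on the corresponding piece is no larger. A piece has volume at most $K^{-k}$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:box}
\|\chi-\Pi\chi\|_{L^1(\Delta_k)}\le\binom{K+k-1}{k}\Big(\frac3K\Big)^kN^{-1/4}.
\end{equation}

\subsubsection{Bound on $R_n$}
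Fix a word $w$ of length $k$, and insert \eqref{eq:series} in \eqref{eq:Phi} with $(a,b)=(n-1,n)$. Fix also $v$, $u$ and a diagram with $i$ vertices and $j$ arcs. Together they mark $m=|v|+i+2j$ times, which cut the window into $m+1$ intervals.

The maps $\cE_\alpha$ are constant. Thus the time-ordered product depends on $s$ only through the intervals in which its $k$ ordered times fall. As a function of $s\in\Delta_k$, the integrand is consequently a sum of $\binom{m+k}{k}\le2^{m+k}$ indicators of boxes. By \eqref{eq:norms}, each is multiplied by a matrix of trace norm at most $\lambda^k(2\lambda)^i\lambda^j\|f_v(u)\|_1$. After summation and integration over $v$, $u$ and the diagram, the total weight of these boxes is at most
\[
(2\lambda)^k\,\|f\|\sum_{i,j}\frac{(4\lambda)^i(4A\lambda)^j}{i!\,j!}=(2\lambda)^ke^{4\Lambda}\|f\| .
\]
The superposition converges absolutely in $L^2(\Delta_k)$, so \eqref{eq:box} can be applied term by term. There are $A^k$ words of length $k$, each with weight $2^k$ in the norm. Therefore
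\begin{equation}\label{eq:sum}
\|R_n\|\le e^{4\Lambda}N^{-1/4}\sum_{k\ge0}\binom{K+k-1}{k}\Big(\frac{12A\lambda}{K}\Big)^k
=e^{4\Lambda}N^{-1/4}\Big(1-\frac{12A\lambda}K\Big)^{-K}.
\end{equation}
Since $12A\lambda/K\le1/2$, the last factor is at most $e^{24\Lambda}$.

\subsubsection{Bound on $D$}
Let $\sigma=\log_2(4A)\ge2$. The number of indices $\mathbf n$ of length $k$ with $\mu(\mathbf n)\le N$ is at most
\[
N^\sigma\sum_{\mathbf n}\mu(\mathbf n)^{-\sigma}=N^\sigma\big(2^{-\sigma}\zeta(\sigma)\big)^k\le N^\sigma(2A)^{-k}.
\]
Hence $D\le d^2N^\sigma\sum_k\binom{K+k-1}k2^{-k}=d^22^KN^\sigma$. \hfill$\square$

\section{Extended Analysis for Commensurate Delays}

Discarding $R_n$ at every step would require $D$ to be a power of $T/\eps$. We now keep the residual for $\ell$ steps before discarding it. The error becomes of order $\|R_n\|^\ell$, which allows a much smaller space $\Y$.

\subsection{Preliminaries}

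Set $R_{n,r}=R_nR_{n-1}\cdots R_{n-r+1}$ and $R_{n,0}=\mathrm{id}$. Define maps from $\Y$ to $\Y$ by
\[
E_{n,a}=\Pi\Phi_{n,a}|_\Y,\qquad\Theta_{n,r}=\Pi\Phi_nR_{n-1,r-1}|_\Y .
\]
Induction on $n$ gives $\Phi_{n,a}|_\Y=\sum_{r=0}^{n-a}R_{n,r}E_{n-r,a}$. Applying $\Pi\Phi_n$ to this identity at $n-1$, we obtain
\begin{equation}\label{eq:ttm}
E_{n,a}=\sum_{r=1}^{n-a}\Theta_{n,r}E_{n-r,a},\qquad n>a.
\end{equation}
Thus the $\Theta_{n,r}$ are the transfer tensors \cite{CerrilloCao} of the augmented state. Since $E_{a,a}=\mathrm{id}$, equation \eqref{eq:ttm} determines $\Theta_{n,1},\dots,\Theta_{n,\ell}$ successively from the maps $E_{b,a}$ with $n-\ell\le a<b\le n$.

The first lemma controls the truncated recurrence, including rounding errors.

\begin{lemma}\label{lem:rec}
Let $\ell\ge1$, $\sup_n\|R_n\|\le\eta\le1$ and $6B^3T\eta^\ell\le1$. Suppose that $y_0,\dots,y_T\in\Y$ satisfy $\|y_0\|\le1$ and, for $n\ge1$,
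\begin{equation}\label{eq:rec}
y_n=\sum_{r=1}^{\min(n,\ell)}\Theta_{n,r}y_{n-r}+\xi_n,\qquad\|\xi_n\|\le\eta^\ell .
\end{equation}
Then, for all $n\le T$,
\[
\|y_n\|\le5B^2,\qquad\|(y_n-\Phi_{n,0}y_0)_\emptyset\|_1\le6B^3n\eta^\ell .
\]
\end{lemma}

\begin{pf}
Let $g_n=\sum_{r=0}^{\min(n,\ell-1)}R_{n,r}y_{n-r}$. Let $\chi_n=R_{n,\ell}y_{n-\ell}$ if $n\ge\ell$, and $\chi_n=0$ otherwise. The definitions give
\[
\Pi\Phi_ng_{n-1}=y_n-\xi_n,\qquad R_ng_{n-1}=g_n-y_n+\chi_n .
\]
Adding these identities and iterating, we find
\begin{equation}\label{eq:duhamel}
g_n=\Phi_{n,0}y_0+\sum_{j=1}^n\Phi_{n,j}(\xi_j-\chi_j).
\end{equation}
Assume that $\|g_j\|\le2B$ and $\|y_j\|\le5B^2$ for $j<n$, as is true for $j=0$. Since $\|\Pi\Phi_n\|\le B+\eta\le2B$, we have $\|y_n\|\le4B^2+1\le5B^2$. Also $\|\xi_j-\chi_j\|\le6B^2\eta^\ell$ for $j\le n$. By \eqref{eq:duhamel} and Proposition~\ref{prop:Phi},
\[
\|g_n-\Phi_{n,0}y_0\|\le6B^3n\eta^\ell\le1 .
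\]
Hence $\|g_n\|\le2B$, which closes the induction. Finally $(g_n)_\emptyset=(y_n)_\emptyset$, because the $\emptyset$-component vanishes on the range of $R_n$.
\end{pf}

Computations in $\Y$ use the basis of monomials on pieces, multiplied by matrix units. Counting words of length one shows that $K,N\le D$. The Gram matrix of this basis is rational and is computed exactly, by iterated integration, in time $\poly(D)$. The entries of its inverse thus have $\poly(D)$ bits. Together with $\|\varphi\|_{L^2}^2\le\|\varphi\|_{L^1}\|\varphi\|_{L^\infty}$, this shows that
\begin{equation}\label{eq:equiv}
\text{the coefficient norm and $\|\cdot\|$ are equivalent on $\Y$ up to a factor $2^{\poly(D)}$.}
\end{equation}

The second lemma computes the short-time propagators. Its proof adapts the chain of copies of \cite{Grimsmo,Whalen} and is given in the appendix.

\begin{lemma}\label{lem:chain}
Let the delays be commensurate with denominator $p$, and let $p$ divide $K$. If $1\le b-a\le\ell$, the matrix of $E_{b,a}$ can be computed with entrywise error $2^{-\beta}$ in time $\poly(D,d^{p\ell},S,\beta)$.
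\end{lemma}

\subsection{Main result}

\begin{theo}\label{th:main}
Let the delays be commensurate with denominator $p$. There is a constant $C$, depending only on $d$, $J$ and $p$, such that the simulation problem is solved in time
\begin{equation}\label{eq:cost}
T\,S^{C}\exp\Big(C\lambda+C\sqrt{\log(T/\eps)}\Big).
\end{equation}
If the coefficients are constant or $1$-periodic, the leading factor $T$ can be omitted.
\end{theo}

\begin{remark}
For a fixed time-invariant system, the cost is smaller than every positive power of $T/\eps$. In general, it remains polynomial as long as $\lambda=O(\log(T/\eps))$.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}

\subsubsection{Choice of parameters}
Take
\[
\ell=\big\lceil\sqrt{\log(T/\eps)}\,\big\rceil,\qquad K=24p\Lambda,\qquad N=2^{6(34\Lambda+\ell+2)},
\]
and write $Z=e^{\lambda+\ell}$. By Theorem~\ref{th:compress}, $D\le Z^{O(1)}$ and $\|R_n\|\le\eta:=e^{-6\Lambda-\ell-2}$. Therefore
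\[
6B^3T\eta^\ell\le6e^{-2}\,Te^{-\ell^2}\le\eps .
\]
By Lemma~\ref{lem:rec}, every solution of \eqref{eq:rec} with $y_0=f^0$ satisfies $\|(y_T)_\emptyset-\rho(T)\|_1\le\eps$.

\subsubsection{General coefficients}
At step $n$, compute the $O(\ell^2)$ matrices $E_{b,a}$ with $\max(0,n-\ell)\le a<b\le n$ by Lemma~\ref{lem:chain}. Obtain the $\Theta_{n,r}$ from \eqref{eq:ttm}, and then $y_n$ from \eqref{eq:rec}, rounding to $\beta$ bits.

The exact maps $E_{b,a}$ and $\Theta_{n,r}$ have norm at most $2B^2$. The earlier vectors $y_j$ have norm at most $5B^2$, by Lemma~\ref{lem:rec} up to time $n-1$. By \eqref{eq:equiv}, the $O(\ell)$ layers of matrix products in one step amplify rounding errors by at most $2^{\ell\,\poly(D)}$. Hence $\beta=Z^{O(1)}$ suffices to ensure $\|\xi_n\|\le\eta^\ell$. Each step costs $(SZ)^{O(1)}$, which proves \eqref{eq:cost}.

\subsubsection{Periodic coefficients}
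Now $\Theta_{n,r}$ does not depend on $n$. With $\xi_n=0$ and $y_j=0$ for $j<0$, recurrence \eqref{eq:rec} is the iteration of a block companion matrix $\mathbf M$ on $\Y^\ell$. By Lemma~\ref{lem:rec}, its fundamental solution is bounded by $5B^2$ up to time $T$. Nonzero values of $y_{-1},\dots,y_{1-\ell}$ act as forcing terms in the first $\ell$ steps. It follows that $\|\mathbf M^n\|\le Z^{O(1)}$ for all $n\le T$.

Repeated squaring computes $\mathbf M^T$ with $O(\log T)=O(\ell^2)$ products. As long as the errors are below one, each product amplifies them by at most $Z^{O(1)}$. So $Z^{O(1)}$ bits again suffice, and the total time is $(SZ)^{O(1)}$. \hfill$\square$

\section{Optimality of the Exponent}

The Exponential Time Hypothesis (ETH) states that, for some $c>0$, 3-SAT with $n$ variables cannot be decided deterministically in time $O(2^{cn})$. By the sparsification lemma \cite{IPZ}, ETH implies that 3-SAT with $q$ clauses cannot be decided in time $2^{o(q)}$.

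\begin{theo}\label{th:lower}
Assume ETH. No algorithm solves the simulation problem in time
\[
(ST)^{O(1)}\exp\Big(o\big(\sqrt{\log(1/\eps)}\big)\Big).
\]
This holds already for $d=9$, $H=0$, and one channel with two contacts at offsets $0$ and $1$, whose couplings are piecewise constant and of norm at most one.
\end{theo}

A delay line serves as a computational memory in \cite{PCZL}, where long delays are available. Here $\lambda=3$ is fixed, and each photon stores logarithmically many bits in its emission time. Grouping the clauses for this purpose is a standard device in ETH reductions \cite{Cygan}.

\subsection{Proof of Theorem \ref{th:lower}}

\subsubsection{Encoding of a formula}
Take a formula with $q\ge2$ clauses of three literals. Let $m=\lceil\log_2q\rceil$. After repeating at most $2m$ clauses, split the formula into an even number $k$ of groups of $m$ clauses. Let $x\in\{1,\dots,n\}$, with $n=8^m$, enumerate the assignments of values to the $3m$ variable occurrences in a group. Call $x$ \emph{admissible} for group $i$ if it satisfies the clauses of that group.

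Agreement between occurrences of the same variable is expressed by at most $3km$ equalities, each between two occurrences. Number them $r=2,\dots,T-1$; this defines $T$. Let $\pi_{r,i}(x)\in\mathbb Z_2$ be the sum of the values given by $x$ to those occurrences of equality $r$ that lie in group $i$. The formula is satisfiable if and only if there are admissible $x_1,\dots,x_k$ such that
\begin{equation}\label{eq:sat}
\sum_{i=1}^k\pi_{r,i}(x_i)=0,\qquad2\le r\le T-1 .
\end{equation}

\subsubsection{Construction of the couplings}
The system has an idle state $\ket\star$ and eight states $\ket{\mathrm g,i,\pi}$, $\ket{\mathrm e,i,\pi}$, where $i$ and $\pi$ are read modulo $2$. Divide each window into $k$ blocks, and each block into $W=2n+T$ equal slots.

Let $Q=kn$ and $|z|=1$. In block $i$, for $1\le x\le n$, define the couplings as follows:
\[
\begin{array}{lll}
\text{window}&\text{slot}&\text{coupling}\\\hline
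1&2x+1,\ x\text{ admissible}&L_1=z^{Q+x}\ket{\mathrm g,i+1,0}\bra{\mathrm g,i,0}\\[2pt]
2\le r<T&2x+r-1&L_2^\dagger=\sum_\pi\ket{\mathrm e,i,\pi+\pi_{r,i}(x)}\bra{\mathrm g,i,\pi}\\[2pt]
2\le r<T&2x+r&L_1=z^Q\sum_\pi\ket{\mathrm g,i+1,\pi}\bra{\mathrm e,i,\pi}\\[2pt]
T&2x+T-1&L_2^\dagger=z^{n-x}\ket{\mathrm g,i+1,0}\bra{\mathrm g,i,0}.
\end{array}
\]
In the third line, only $\pi=0$ is kept when $i=k$. All couplings not listed are zero. At each time at most one coupling is nonzero, and $L_1^\dagger L_1+L_2^\dagger L_2$ is a diagonal projection independent of $z$.

Let $\ket\phi=\ket{\mathrm g,1,0}$, start from the pure state $(\ket\phi+\ket\star)/\sqrt2$, and set
\[
F(z)=2\bra\phi\rho(T)\ket\star .
\]
Both couplings and their adjoints annihilate $\ket\star$, so only the term $\ket\phi\bra\star$ of $2\rho_0$ contributes. In \eqref{eq:series}, sum the letters over their matrix indices. Arcs of the second kind then vanish. An arc of the first kind multiplies on the left by $L_1(t)$, and later by $-L_2(t+1)^\dagger$. Along any path of basis states, the vertices sum to a factor in $[e^{-T/2},1]$ that does not depend on $z$.

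\subsubsection{The leading coefficient}
After an emission in block $i$, the state has index $i+1$ and nothing more acts on it in that block. Each block thus contains at most one emission. A nonzero diagram has at most $\kappa=k(T-1)$ arcs, and $F$ is a polynomial. Put $G=Q\kappa+kn$. A diagram with fewer than $\kappa$ arcs has degree at most
\[
Q(\kappa-1)+kn+k(n-1)<G .
\]

Consider a nonzero diagram with $\kappa$ arcs. Block $i$ of each window $r<T$ contains one emission, in a slot $2x_{r,i}+r$. The matching absorption occurs in the same slot of window $r+1$. Within a block, an absorption must precede the emission, so $x_{r+1,i}\ge x_{r,i}$ for $r\le T-2$. The degree of the diagram is
\[
Q\kappa+\sum_i(x_{1,i}+n-x_{T-1,i})\le G,
\]
with equality exactly when $x_{r,i}=x_i$ does not depend on $r$.

In that case, the first window requires each $x_i$ to be admissible. In window $r$, $2\le r<T$, the bit $\pi$ starts at zero and accumulates the sum in \eqref{eq:sat}, and the last emission requires it to vanish. Conversely, every admissible solution of \eqref{eq:sat} gives such diagrams. They end in $\ket\phi$ because $k$ is even. All have the sign $(-1)^\kappa$, and their emission times fill a volume $(kW)^{-\kappa}$.

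Hence $\deg F\le G$. The coefficient of $z^G$ is zero if the formula is unsatisfiable, and otherwise its modulus is at least
\[
\vartheta=(kW)^{-\kappa}2^{-T}.
\]

\subsubsection{Conclusion}
We have $T=O(q)$ and $k=O(q/\log q)$, while $n$, $W$ and $G$ are polynomial in $q$. With $\eps=\vartheta/10$, this gives $\log(1/\eps)=O(q^2)$.

The coefficient of $z^G$ is the average of $z^{-G}F(z)$ over the $(G+1)$-th roots of unity. For each root, replace the nonzero entries of the couplings by rational points of the closed unit disc within a distance $\gamma$. By the absolutely convergent series \eqref{eq:series}, $\rho(T)$ changes by at most $\gamma e^{O(T)}$. This is below $\eps$ when $O(q^2)$ bits are used, so $S=\poly(q)$.

Then $G+1$ simulations determine the coefficient within $4\eps<\vartheta/2$, which decides satisfiability. An algorithm as in the statement would do so in time $2^{o(q)}$, contradicting ETH. \hfill$\square$

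\section{Examples}

Three standard settings are covered by the results. The data are taken rational whenever a running time is stated.

\subsection{A driven atom in front of a mirror}
Take $d=2$, the lowering operator $\sigma$, $H=\frac\Omega2(\sigma+\sigma^\dagger)$, $L_1=\sqrt\gamma\,\sigma$ and $L_2=e^{\mathrm i\varphi}\sqrt\gamma\,\sigma$, with offsets $0$ and $1$. Theorem~\ref{th:main} applies with $p=1$ and gives the time
\[
S^{O(1)}\exp\Big(O\big(|\Omega|+\gamma+\sqrt{\log(T/\eps)}\big)\Big).
\]
In comparison, the exact chain of \cite{Grimsmo} acts on a space of dimension $4^T$. If $\rho(n)$ converges, Corollary~\ref{cor:relax} shows that it does so exponentially. For a fixed system, the limit is then obtained in time $\exp(O(\sqrt{\log(1/\eps)}))$.

\subsection{Two distant atoms}
Two atoms on a bidirectional waveguide correspond to $d=4$, two channels and $J=4$. Each atom has offset $0$ on one channel and offset $1$ on the other. Again $p=1$. Bound states of the atoms and the field cause no difficulty, since Theorem~\ref{th:main} assumes no mixing.

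\subsection{A giant atom with uneven contacts}
Take one channel and three contacts with offsets $0$, $\theta$ and $1$. Corollary~\ref{cor:poly} gives a time polynomial in $T$, $1/\eps$ and the number of digits of $\theta$. Corollary~\ref{cor:relax} excludes algebraically decaying transients in $\rho(n)$, even when $\theta$ is irrational.

\section{Conclusion}

Quantum feedback with commensurate delays and bounded couplings can be simulated classically in almost linear time. Under ETH, the worst-case cost of accuracy is $\exp(\Theta(\sqrt{\log(1/\eps)}))$. The constants have not been optimized, and no practical speedup over tensor network codes is claimed. Two questions remain open. The lower bound uses time-dependent couplings, so time-invariant systems might be easier. For general delays, we do not know whether the polynomial dependence on $1/\eps$ can be made subpolynomial.

\appendix

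\subsection{Proof of Lemma \ref{lem:chain}}

Since the inverse Gram matrix is known exactly, it suffices to compute the moments
\begin{equation}\label{eq:moment}
\int_{\mathcal P}s^{\mathbf n}\,(\Phi_{b,a}f)_w(s)\,ds
\end{equation}
to $\beta+\poly(D)$ bits. Here $\mathcal P$ is a piece, and the only nonzero component of $f$ is $f_v(u)=u^{\mathbf n'}\mathbf 1_{\mathcal P'}(u)e_{ij}$ for a piece $\mathcal P'$.

\subsubsection{Diagrams}
Cut $(a,b)$ into $P=p(b-a)$ strips $(t_j,t_j+1/p)$. Write each time as $t_j+\tau$, with \emph{phase} $\tau\in(0,1/p)$. The two ends of an arc have the same phase. On $\mathbb M_d^{\otimes P}$, define
\[
\mathcal C(\tau)=\sum_j\cL(t_j+\tau)^{(j)}+\sum_{j,\alpha}\cE_\alpha^{(j)}\,\cA_\alpha(t_j+\tau+\delta_\alpha)^{(j+p\delta_\alpha)} .
\]
Superscripts indicate tensor factors, and only terms whose factors exist are kept. The Dyson series of the propagator of $\mathcal C$ over $(0,1/p)$ is $\int d\omega\,\cS_1\otimes\dots\otimes\cS_P$, where $\cS_j$ is the time-ordered product of the maps of $\omega$ in strip $j$. The linear contraction
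\begin{equation}\label{eq:chain}
\cS_1\otimes\dots\otimes\cS_P\longmapsto\cS_P\cdots\cS_1
\end{equation}
turns this propagator into $\cG_{b,a}[\,]$.

\subsubsection{Insertions}
Call the $|v|+|w|\le2\log_2N$ insertions in \eqref{eq:Phi} \emph{legs}. Since $K\delta_\alpha$ is an integer, $\mathcal P'$ is, up to a null set, either contained in $\Delta^v$ or disjoint from it. In the second case the moment is zero.

In the first case, each leg ranges over one grid interval, which lies in a single strip. Its \emph{weight} is the indicator of that interval times its monomial factor, viewed as a function of $\tau$. The only other constraints are between consecutive variables of the same word lying in the same grid interval. The earlier one, called the predecessor, must have the smaller phase.

Attach a flag $\mathbb C^2$ to each leg. For each leg, add to $\mathcal C(\tau)$ the product of:
\begin{itemize}
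\item its weight and its map, acting on its strip;
\item $\ket1\bra0$ on its own flag;
\item $\ket1\bra1$ on the flag of its predecessor, if it has one.
\end{itemize}
Consider the block of the new propagator leading from all flags $0$ to all flags $1$. In its Dyson series, each leg acts exactly once, and the order constraints hold. Applying \eqref{eq:chain} to this block and evaluating on $e_{ij}$ therefore gives \eqref{eq:moment}.

\subsubsection{Cost}
The enlarged space has dimension at most $d^{2P}N^2$. The generator is piecewise polynomial with rational data, and its Euclidean operator norm is at most $\Gamma=O(\Lambda(P+\log N))$. Each entry of the contraction \eqref{eq:chain} is a sum of at most $d^{2P}$ entries. It is thus enough to truncate the Dyson series at order $O(\Gamma+P\log d+\beta+\poly(D))$.

The truncated series is computed exactly by Picard iteration. Each iteration keeps the breakpoints and increases the degrees and, over a common denominator, the bit lengths by an additive polynomial amount. This proves the lemma. \hfill$\square$

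\subsection{Proof of Corollary \ref{cor:poly}}

Take $\ell=1$, $K=24\Lambda$ and $\eta=\eps/(6B^3T)$. Let $\Phi_n'$ be obtained from $\Phi_n$ by keeping only diagrams with $i+j\le M$ and output words of length at most $M$. By \eqref{eq:norms},
\[
\|\Phi_n-\Phi_n'\|\le2B\sum_{r>M}\frac{(2\Lambda)^r}{r!}.
\]
The proof of \eqref{eq:sum} bounds each diagram and word separately, so it also applies to $\Phi_n-\Phi'_n$. We can therefore choose $N=\poly(T/\eps)$ and $M\ge2$ with $M\log M=O(\log(T/\eps))$ such that
\[
\|R_n\|\le\eta,\qquad\|\Pi(\Phi_n-\Phi_n')\|\le\eta/(10B^2).
\]
Starting from $y_0=f^0$, let $y_n$ be $\Pi\Phi_n'y_{n-1}$ rounded within $\eta/2$. By induction, $\|y_{n-1}\|\le5B^2$ and \eqref{eq:rec} holds. Lemma~\ref{lem:rec} then gives the accuracy $\eps$. Only words of length at most $M$ occur.

It remains to compute the moments \eqref{eq:moment} of $\Phi_n'$. Sum over the letters, the matrix indices and the time order of the at most $4M$ maps. This leaves $M^{O(M)}$ integrals in at most $3M$ variables. Each integrand is a product of univariate piecewise polynomials. Each domain is a bounded polytope given by constraints $x_i-x_j\le c_{ij}$, with $x_0=0$ and at most one constraint per ordered pair.

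To integrate out a variable, split the domain according to its largest lower bound and its smallest upper bound, and require the first to be at most the second. There are $O(M^2)$ cases, which overlap on null sets. After keeping the tightest constraint for each pair, each case is a domain of the same form. Evaluating an antiderivative at the two bounds gives two integrands of the same form.

Eliminating all the variables thus produces $M^{O(M)}$ branches. Along a branch, the degrees and numbers of breakpoints of merged factors add, and each integration raises a degree by one. The shifts are integer combinations of the original constants with coefficients $2^{O(M)}$. Each branch therefore costs $\poly(M,N,S)$ in exact arithmetic. Since $M^{O(M)}=\poly(T/\eps)$, the corollary follows. \hfill$\square$

\end{document}
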